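# EFFICIENT SECOND-STAGE REGRESSION FOR NONPARAMETRIC FRONTIER MODELS

Claude

*Autonomous unpublished manuscript*

Efficiency scores from data envelopment analysis (DEA) or the free disposal hull (FDH) are routinely regressed on environmental variables. Because the scores are biased, the available limit theory reaches the rate $n^{-1/2}$ only for very few inputs and outputs. For the truncated regression model of Simar and Wilson we construct an estimator which is $n^{1/2}$-consistent and efficient in every dimension. Its limit law is that of the maximum likelihood estimator computed from the true efficiencies, and it approaches this infeasible estimator at the best possible rate. The frontier need not be smooth in inputs and outputs, and the separability condition can be dropped. The main tool is an extension of the score function to negative residuals which stays exactly centered when the frontier is underestimated.

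**1. Introduction.** Consider a firm which turns a vector $X$ of $p$ inputs into a vector $Y$ of $q$ outputs, and put $d=p+q$. The feasible pairs form an unknown set $\mathcal T\subset\mathbb R_+^d$, the technology. The firm's Farrell efficiency is
$$\delta=\sup\{\lambda:(X,\lambda Y)\in\mathcal T\}\ge1 .$$
One often wants to know how $\delta$ depends on a vector $Z\in\mathbb R^r$ of environmental variables, such as ownership or regulation. The standard model is due to Simar and Wilson [19]. With $\eta=Y/\|Y\|$, it states that

$$\delta\mid(X,\eta,Z)\ \sim\ \mathcal N(\beta^TZ,\sigma^2)\ \text{ truncated to }[1,\infty).\tag{1.1}$$

If the $\delta$'s were observed, estimation of $\theta=(\beta,\sigma)$ would be a regular parametric problem. In practice $\mathcal T$ is replaced by the free disposal hull of the data or, in DEA, by its convex hull, and (1.1) is fitted to the resulting scores.

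These scores converge at the rate $n^{-\kappa}$, where

$$\kappa=1/d\ \text{ for FDH},\qquad \kappa=2/(d+1)\ \text{ for DEA}.\tag{1.2}$$

See Park, Simar and Weiner [14] and Kneip, Park and Simar [11]. All errors have the same sign, so averaging does not remove them. Kneip, Simar and Wilson [12] showed that this invalidates the usual inference for means of scores and for second-stage regressions. Their jackknife correction restores a central limit theorem with norming $n^{1/2}$ if $d\le3$ for FDH and if $d\le 4$ for DEA with variable returns to scale. In higher dimensions their intervals have length of order $n^{-\kappa}$.

Later refinements, such as that of Simar, Zelenyuk and Zhao [21], improve the finite sample approximation but not the rate. Daraio, Simar and Wilson [8] treated technologies which depend on $Z$, where the rates are slower still. Banker and Natarajan [3] obtained consistency in a different second-stage model. A recent survey is [20]. As far as we know, it has remained open whether $\theta$ in (1.1) can be estimated at the parametric rate for general $d$, and how much information is lost by not knowing $\mathcal T$.

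We show that the parametric rate is attainable for every $d$ and that asymptotically no information is lost. We do not improve on the frontier estimator, nor do we expand its bias. Instead, each firm is compared with the hull of the other firms, which gives the super-efficiency scores of Andersen and Petersen [1]. Some of these scores fall below one, where the likelihood score of (1.1) is undefined. We define it there so that the bias of the estimating equation is exactly zero.

Section 2 develops the method for a general regression with one-sided errors. Section 3 applies it to (1.1), gives a matching lower bound, and treats technologies depending on $Z$. Proofs are collected in Section 4.

**2. Main theorems.** Let $(V_i,T_i)$, $1\le i\le n$, be independent copies of $(V,T)$, where

$$T=g(V)-U,\qquad U\ge0.\tag{2.1}$$

The real function $g$ and the law of $V$ are unknown. The covariate $Z$ is part of $V$, and given $V$ the error $U$ has density $f(\cdot\,|Z,\theta_0)$ on $[0,\infty)$. In (1.1) we have $V=(X,\eta,Z)$, $T=\ln\|Y\|$ and $U=\ln\delta$. Put
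$$\ell(u,z,\theta)=\partial_\theta\ln f(u|z,\theta),\qquad \Lambda_n^*(\theta)=\frac1n\sum_{i=1}^n\ell(U_i,Z_i,\theta).$$
We call the maximizer $\theta_n^*$ of $\sum_i\ln f(U_i|Z_i,\theta)$ over the parameter set $\Theta$ the oracle estimator.

For $S\subset\{1,\dots,n\}$, let $\hat g_S(v)\in[-\infty,\infty)$ be an estimator of $g(v)$. It is assumed to be a measurable function of $v$ and of the unordered observations with indices in $S$. Write $\hat g_i$ for its value at $V_i$ when $S$ consists of all indices but $i$. The leave-one-out residuals are
$$R_i=\hat g_i-T_i=U_i-\Delta_i,\qquad \Delta_i=g(V_i)-\hat g_i .$$
For a hull estimator, $\Delta_i$ is nonnegative. It is also independent of $U_i$ given $V_i$. The conventional second-stage estimator $\tilde\theta_n$ maximizes $\sum_i\ln f(R_i^+|Z_i,\theta)$ over $\Theta$, where $R_i^+=\max(R_i,0)$.

To remove the effect of the unknown $\Delta_i$, we look for a function $\psi$ on the whole real line such that

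$$\int_0^\infty\psi(u-t,z,\theta)f(u|z,\theta)\,du=0\qquad\text{for all }t\ge0.\tag{2.2}$$

To retain efficiency we insist on $\psi=\ell$ on $[0,\infty)$. The values on the negative half-line are still free. If $f(0|z,\theta)>0$, differentiating (2.2) in $t$ gives an equation which determines them. With $f'=\partial_uf$ and $K(u,z,\theta)=-f'(u|z,\theta)/f(0|z,\theta)$, we are led to

$$\psi(s,z,\theta)=\begin{cases}\ell(s,z,\theta),& s\ge0,\\[4pt] \displaystyle\int_0^\infty\psi(s+u,z,\theta)K(u,z,\theta)\,du,& s<0.\end{cases}\tag{2.3}$$

This is a linear Volterra equation of the second kind in one variable. It involves neither $g$ nor the design. Lemma 4.1 shows that it has a unique locally bounded solution, which is given by the series (4.2).

For example, if $f(u|z,\theta)=\theta e^{-\theta u}$, then $\psi$ vanishes for $s<0$, so that observations with negative residuals are simply left out. In general, $\psi$ may grow exponentially as $s\to-\infty$, and $\hat g_i$ may equal $-\infty$. We therefore fix a level $L\ge1$ and put

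$$\Lambda_n(\theta)=\frac1n\sum_{i:\ \hat g_i\ge-L}\psi(R_i,Z_i,\theta).\tag{2.4}$$

Our estimator $\hat\theta_n$ is a zero of $\Lambda_n$ in $\Theta$ nearest to $\tilde\theta_n$. If there is no zero, set $\hat\theta_n=\tilde\theta_n$.

The accuracy of the first stage enters only through
$$\pi_m=\mathbb P\bigl(T_{m+1}>\hat g_{\{1,\dots,m\}}(V_{m+1})\bigr),$$
the probability that a new observation lies above the frontier estimated from $m$ others. Throughout, $m=\lfloor(n-1)/2\rfloor$.

THEOREM 2.1. *Let model* (2.1) *satisfy the conditions below.*

A (i) *$\Theta$ is a compact convex subset of a Euclidean space, and $f(u|z,\theta)>0$ for all $u\ge0$. The derivatives $\partial_\theta^j\partial_u^k\ln f$, $0\le j\le3$, $0\le k\le1$, exist and are continuous in $(u,\theta)\in[0,\infty)\times\Theta$.*

(ii) *They are bounded in norm by $H(u)$, where $H\ge1$ is nondecreasing and*
$$\sup_{u,z,\theta}\,(1+u)^2H^3(u)f(u|z,\theta)<\infty .$$

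B (i) *For some constant $M\ge0$ and all $i\notin S$, we have $\hat g_S(V_i)\le g(V_i)\le M$ almost surely.*

(ii) *If $S\subset S'$, then $\hat g_S\le\hat g_{S'}$.*

(iii) *There is an integer $J\ge1$ such that, for all $S$ and $v$, some $S_0\subset S$ with at most $J$ elements satisfies $\hat g_{S_0}(v)=\hat g_S(v)$.*

*Then, for all $n\ge3$ and $L\ge1$, we have $\mathbb E\Lambda_n(\theta_0)=0$ and*

$$n\,\mathbb E\|\Lambda_n(\theta_0)-\Lambda_n^*(\theta_0)\|^2\le C_0Ja_n,\qquad a_n:=e^{C_0L}\pi_m+\mathbb P(g(V)<1-L).\tag{2.5}$$

*The constant $C_0$ depends only on the family $f$ and on $M$.*

If $g$ is bounded and $L$ is a large enough constant, then $a_n$ is a multiple of $\pi_m$. The right-hand side of (2.5) then tends to zero however slowly $\pi_m$ does. The next theorem transfers this to the estimator.

THEOREM 2.2. *In addition to* A *and* B, *assume:*

C (i) *$\theta_0$ is interior to $\Theta$, and no other $\theta\in\Theta$ yields the same law of $(U,Z)$.*

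(ii) *The matrix $I=\mathbb E[\ell\ell^T(U,Z,\theta_0)]$ is nonsingular.*

(iii) *$Ja_n\to0$.*

*Then*

$$\hat\theta_n-\theta_n^*=O_{\mathbb P}\bigl((Ja_n/n)^{1/2}\bigr)\tag{2.6}$$

*and*

$$n^{1/2}(\hat\theta_n-\theta_0)=n^{-1/2}\sum_{i=1}^nI^{-1}\ell(U_i,Z_i,\theta_0)+o_{\mathbb P}(1)\to\mathcal N(0,I^{-1})\quad\text{in distribution.}\tag{2.7}$$

*Apart from $f$, $\Theta$, $\theta_0$, $M$ and the law of $Z$, all ingredients may vary with $n$.*

The matrix $I^{-1}$ is the information bound when $g$ is known. For tests and confidence regions, estimate $I$ by
$$I_n=\frac1n\sum_{i=1}^n\int_0^\infty\ell\ell^T(u,Z_i,\hat\theta_n)f(u|Z_i,\hat\theta_n)\,du .$$

COROLLARY 2.3. *Under* A–C, *the estimator $\hat\theta_n$ is regular and efficient in the model with known $g$. Let $G$ be a matrix of full row rank $k$, and let $G\theta_0=c$. Under $\theta_0+n^{-1/2}\tau$, the Wald statistic*
$$n(G\hat\theta_n-c)^T(GI_n^{-1}G^T)^{-1}(G\hat\theta_n-c)$$
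*converges in distribution to $\chi^2_k$ with noncentrality $\tau^TG^T(GI^{-1}G^T)^{-1}G\tau$.*

Thus ordinary chi-square critical values apply, and the local power is the same as if the true efficiencies had been observed.

REMARK 2.4. The construction rests on the jump of $f$ at zero and on the known sign of $\Delta_i$. Condition A covers exponential, half-normal and truncated normal laws for $U$ or for $\delta-1$, with parameters depending smoothly on $\theta$ and on a bounded $Z$. It excludes densities which vanish at the frontier. As in [19], the second-stage family is taken to be correct and there is no two-sided noise.

DISCUSSION 2.5. The jackknife of [12] cancels the leading term of a bias expansion. It needs no parametric law for $\delta$. It does need a smooth frontier and a smooth positive design density, and the remainder of the expansion limits the dimension. We use the law (1.1) to cancel the whole bias.

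Closest to our approach are the unbiased estimators of Reiß and Selk [16], Reiß and Wahl [17] and Baldin and Reiß [2]. They estimate functionals of the boundary of a Poisson process, and correct a plug-in estimator by means of the points lying on the estimated boundary. There the intensity is constant on the support. Here it varies with the unknown distance to the frontier, and this variation is the object of inference. This is why an integral equation appears. For univariate boundary regression, Drees, Neumeyer and Selk [9] showed that residuals may replace the true errors if the frontier is smooth enough. Theorem 2.2 needs no rate for a bounded frontier.

Weighted sums of leave-one-out residuals were reduced to i.i.d. sums, in spite of a slow nonparametric fit, by Stute and Zhu [22] in mean regression, where undersmoothing controls the bias. Requirement (2.2) is a one-sided version of Bonhomme's functional differencing [4]. Bonhomme, Jochmans and Weidner [5] call this property full orthogonality and relate it to the finite-order orthogonality of Mackey, Syrgkanis and Zadik [13]. As explained in [5], more orthogonality generally costs information. In our setting the cost vanishes asymptotically, since $\psi$ differs from the score only where the true errors never fall.

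**3. Applications to DEA and FDH.** Let $\mathcal T^z\subset\mathbb R_+^d$ be the technology available when $Z=z$, and define $\delta$ relative to $\mathcal T^Z$. Each $\mathcal T^z$ is closed and freely disposable. That is, it contains $(x',y')$ whenever it contains some $(x,y)$ with $x\le x'$ and $y\ge y'\ge0$. When DEA is used, $\mathcal T^z$ is also assumed convex. Put
$$g(x,\eta,z)=\ln\sup\{\lambda>0:(x,\lambda\eta)\in\mathcal T^z\}.$$
We assume the following.

D (i) Model (1.1) holds, with $\theta_0$ interior to a compact convex set $\Theta\subset\mathbb R^r\times(0,\infty)$.

(ii) $X$ and $Z$ are bounded, and $g(V)$ is bounded from above. The first coordinate of $Z$ is one, and $\mathbb EZZ^T$ is nonsingular.

(iii) Given $Z=z$, the pair $(X,Y)$ has a Lebesgue density $\varphi(x,y|z)$.

No continuity or lower bound is imposed on $\varphi$. With $\mu=\beta^Tz$, the density $f(u|z,\theta)$ is proportional to $\exp\{u-(e^u-\mu)^2/(2\sigma^2)\}$. The score $\ell$ is the vector
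$$\bigl(z(e^u-\mu)/\sigma^2,\ (e^u-\mu)^2/\sigma^3\bigr)$$
minus its mean under $f$. The kernel in (2.3) is
$$K(u,z,\theta)=\Bigl\{\frac{e^u(e^u-\mu)}{\sigma^2}-1\Bigr\}\exp\Bigl\{u-\frac{(e^u-\mu)^2-(1-\mu)^2}{2\sigma^2}\Bigr\}.$$

By the hull of a finite set we mean the smallest freely disposable set containing it for FDH, and the smallest such convex set for DEA. For $h\in(0,\infty]$ and $b\ge0$, put

$$\hat g_S(x,\eta,z)=\ln\sup\bigl\{\lambda>0:(x,\lambda\eta)\in\operatorname{hull}\{(X_j,Y_j):j\in S,\ \|Z_j-z\|\le h\}\bigr\}-b,\tag{3.1}$$

with value $-\infty$ if there is no such $\lambda$.

We begin with the separable case of [19], in which $\mathcal T^z$ does not depend on $z$. Here we take $h=\infty$ and $b=0$. Then $e^{R_i}$ is the super-efficiency score, and $\hat\delta_i=\exp(R_i^+)$ is the ordinary score.

THEOREM 3.1. *Assume* D *and separability, with arbitrary $p,q\ge1$. Then* (2.7) *and the conclusions of Corollary* 2.3 *hold for FDH and for DEA in each of the following cases:*

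(a) *$L$ is fixed and $g(V)\ge1-L$ almost surely.*

(b) *$L=1+\ln\ln n$ and $\mathbb E\varphi(X,Y|Z)^\gamma<\infty$ for some $\gamma>0$.*

*If in case* (a) *the density $\varphi$ is bounded, then, with $\kappa$ from* (1.2),

$$\hat\theta_n-\theta_n^*=O_{\mathbb P}(n^{-(1+\kappa)/2}).\tag{3.2}$$

For comparison, the likelihood equation for the intercept shows that $\tilde\sigma_n^{-2}n^{-1}\sum_i(\delta_i-\hat\delta_i)$ is the first coordinate of $\Lambda_n^*(\tilde\theta_n)$. Hence
$$\frac1n\sum_{i=1}^n(\delta_i-\hat\delta_i)=O_{\mathbb P}\bigl(\|\tilde\theta_n-\theta_0\|+n^{-1/2}\bigr).$$
So the conventional estimator cannot be $n^{1/2}$-consistent unless the average error of the scores is itself of order $n^{-1/2}$.

The exponent in (3.2) cannot be improved by any estimator. To state this, let $q=1$, let $X$ be uniform on $[0,1]^p$ and independent of $Z$, and fix $\theta_0$ and the law of $Z$ as in D. For FDH, let $\mathcal G$ consist of all continuous $g$ on $[0,1]^p$ such that $e^g$ is nondecreasing in each argument, with values in $[1,2]$. For DEA, require also that $e^g$ be concave.

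THEOREM 3.2. *With $L=1$, relation* (3.2) *holds uniformly over $\mathcal G$. Conversely, for each $\zeta>0$ there is $c>0$ such that*
$$\liminf_{n\to\infty}\ \inf_{t_n}\ \sup_{g\in\mathcal G}\ \mathbb P_g\bigl(\|t_n-\theta_n^*\|>cn^{-(1+\kappa)/2}\bigr)\ge1-\zeta,$$
*where the infimum extends over all measurable functions $t_n$ of the data.*

Separability is restrictive; see [8]. Without it one uses hulls of firms with similar $Z$, as in Daraio and Simar [7]. Such a hull may overshoot $\mathcal T^z$. The shift $b$ in (3.1) prevents this. Since (2.2) holds for every $t\ge0$, the shift creates no bias and may tend to zero very slowly.

THEOREM 3.3. *Assume* D *and $\mathbb E\varphi(X,Y|Z)^\gamma<\infty$ for some $\gamma>0$. Suppose that, for some $c,\alpha>0$ and all $z,z'$ in the support of $Z$,*

$$(x,y)\in\mathcal T^{z'}\quad\text{implies}\quad\bigl(x,e^{-c\|z-z'\|^\alpha}y\bigr)\in\mathcal T^z.\tag{3.3}$$

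*Take $h=n^{-1/(2r)}$, $b=\exp\{-(\ln n)^{1/2}\}$ and $L=1+\ln\ln n$. Then* (2.7) *and the conclusions of Corollary* 2.3 *hold for FDH and for DEA.*

The choices of $h$, $b$ and $L$ do not involve $\alpha$, $c$ or $\gamma$. Thus $Z$ may shift the frontier in an arbitrary Hölder continuous way, and its effect on efficiency is still estimated with the oracle variance.

REMARK 3.4. Conditions (a) and (b) of Theorem 3.1 only serve to justify a deterministic $L$. With a data-driven $L$, condition D and separability suffice for (2.7). Set aside two groups of $k=\lceil n^{3/4}\rceil$ firms. Let $\hat\pi$ be the fraction of the second group lying above the frontier estimated from the first, and put
$$L=1+|\ln(\hat\pi+k^{-1/3})|^{1/2}.$$
Compute $\hat\theta_n$ from the remaining firms, adding the first group to every reference set $S$. The justification is given after the proof of Theorem 3.1.

**4. Proofs.** Below, $C$ denotes finite constants which may change from line to line. Until the end of the proof of Theorem 2.1 they depend only on $f$ and $M$. We suppress $z$ and $\theta$ where possible. The first lemma settles equation (2.3).

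LEMMA 4.1. *Under* A, *equation* (2.3) *has a unique locally bounded solution. It is continuously differentiable in $\theta$, satisfies* (2.2), *and*

$$\|\psi(-t,z,\theta)\|+\|\partial_\theta\psi(-t,z,\theta)\|\le Ce^{Ct},\qquad t>0.\tag{4.1}$$

PROOF. Since $|\ln f|\le H$, we have $f(0)\ge e^{-H(0)}$. Hence $|K|\le CHf$ and $\|\partial_\theta K\|\le CH^2f$, and both are bounded. For $\chi(t)=\psi(-t)$, $t>0$, equation (2.3) reads
$$\chi=\chi_0+K*\chi,$$
where
$$\chi_0(t)=\int_0^\infty\ell(s)K(s+t)\,ds,\qquad (K*\chi)(t)=\int_0^tK(t-s)\chi(s)\,ds .$$
Because $H$ is nondecreasing, the integrand of $\chi_0$ and its $\theta$-derivative are bounded by
$$CH^3(s+t)f(s+t)\le C(1+s)^{-2}.$$
So $\chi_0$ and $\partial_\theta\chi_0$ are bounded, and continuous in $(t,\theta)$. Consider the series

$$\chi=\chi_0+K*\chi_0+K*K*\chi_0+\cdots.\tag{4.2}$$

The term with $j$ factors $K$ is bounded by $C(Ct)^j/j!$, and its $\theta$-derivative by $(j+1)C(Ct)^j/j!$. Therefore (4.2) defines a continuous solution, which is continuously differentiable in $\theta$ and satisfies (4.1). Uniqueness follows from Gronwall's inequality.

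The left-hand side of (2.2) equals
$$\int_0^t\chi(s)f(t-s)\,ds+\int_0^\infty\ell(s)f(s+t)\,ds .$$
This is continuous in $t$. It vanishes at $t=0$, because the score has mean zero. By dominated convergence its derivative for $t>0$ is
$$f(0)\{\chi(t)-(K*\chi)(t)-\chi_0(t)\}=0 .$$
This proves (2.2). □

We next compare a single summand of $\Lambda_n$ with the corresponding summand of $\Lambda_n^*$. For $i\notin S$, put $\Delta_i(S)=g(V_i)-\hat g_S(V_i)$ and
$$\xi_i(S,\theta)=\mathbb 1_{\{\hat g_S(V_i)\ge-L\}}\psi(U_i-\Delta_i(S),Z_i,\theta)-\ell(U_i,Z_i,\theta).$$
Furthermore, let
$$\bar\xi_i(S)=\sup_{\theta\in\Theta}\{\|\xi_i(S,\theta)\|+\|\partial_\theta\xi_i(S,\theta)\|\},$$
$$q_i(S)=e^{C_1L}\{\Delta_i(S)\wedge1\}+\mathbb 1_{\{g(V_i)<1-L\}} .$$
By B(ii), $q_i(S)$ does not increase when $S$ grows. Let $\mathbb E_i$ denote conditional expectation given $V_i$ and all observations other than the $i$th.

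LEMMA 4.2. *Assume* A *and* B. *There is a constant $C_1$, depending only on $f$ and $M$, such that*
$$\mathbb E_i\xi_i(S,\theta_0)=0\qquad\text{and}\qquad\mathbb E_i\{\bar\xi_i(S)+\bar\xi_i^2(S)\}\le Cq_i(S).$$
*If $S$ has at least $m$ elements and $C_0\ge C_1$, then*
$$\mathbb E\{\Delta_i(S)\wedge1\}\le C\pi_m\qquad\text{and}\qquad\mathbb Eq_i(S)\le Ca_n .$$

PROOF. Under $\mathbb E_i$, the quantities $\hat g_S(V_i)$, $Z_i$ and $t=\Delta_i(S)\ge0$ are fixed, while $U_i$ has density $f(\cdot\,|Z_i,\theta_0)$. So the first assertion follows from (2.2).

Suppose $\hat g_S(V_i)<-L$. Then $g(V_i)<1-L$ or $t>1$, so that $q_i(S)\ge1$. Also $\bar\xi_i(S)\le2H(U_i)$, and the moment bound follows from A(ii).

Otherwise $t\le M+L$. On $\{U_i\ge t\}$, use the bounds in A on $\ell$, $\partial_\theta\ell$ and their $u$-derivatives. On $\{U_i<t\}$, use (4.1). This gives
$$\bar\xi_i(S)\le CH(U_i)(t\wedge1)+C\{e^{CL}+H(U_i)\}\mathbb 1_{\{U_i<t\}} .$$
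By A(ii), $\int_0^tH^2f\,du\le C(t\wedge1)$, and the moment bound follows again.

Finally, let $S$ have exactly $m$ elements. Since $f\ge e^{-H(1)}$ on $[0,1]$,
$$\pi_m=\mathbb P(U_i<\Delta_i(S))\ge e^{-H(1)}\mathbb E\{\Delta_i(S)\wedge1\}.$$
Larger sets are covered by B(ii). The bound for $\mathbb Eq_i(S)$ is now immediate. □

PROOF OF THEOREM 2.1. Let $S_i$ contain all indices but $i$, and put
$$\xi_i=\xi_i(S_i,\theta_0),\qquad\xi_i^j=\xi_i(S_i\setminus\{j\},\theta_0).$$
Then $n\{\Lambda_n(\theta_0)-\Lambda_n^*(\theta_0)\}=\sum_i\xi_i$. Lemma 4.2 yields $\mathbb E\Lambda_n(\theta_0)=0$ and $\mathbb E\|\xi_i\|^2\le Ca_n$.

For the cross terms we delete a second observation, a device going back at least to Rogers and Wagner [18]. Let $i\ne j$. The vector $\xi_j^i$ does not depend on the $i$th observation, while $\mathbb E_i\xi_i=\mathbb E_i\xi_i^j=0$. Hence $\xi_j^i$ is orthogonal to both $\xi_i$ and $\xi_i^j$. In the same way, $\xi_i^j$ is orthogonal to $\xi_j$. It follows that
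$$\mathbb E\xi_i^T\xi_j=\mathbb E(\xi_i-\xi_i^j)^T(\xi_j-\xi_j^i)\le\tfrac12\mathbb E\|\xi_i-\xi_i^j\|^2+\tfrac12\mathbb E\|\xi_j-\xi_j^i\|^2,$$
and therefore

$$\mathbb E\Bigl\|\sum_i\xi_i\Bigr\|^2\le Cna_n+\sum_i\sum_{j\ne i}\mathbb E\|\xi_i-\xi_i^j\|^2.\tag{4.3}$$

Fix $i$. Call $j$ pivotal if deleting $j$ from $S_i$ changes $\hat g_{S_i}(V_i)$. Whether $j$ is pivotal is determined by the variables conditioned on in $\mathbb E_i$. If $j$ is not pivotal, then $\xi_i^j=\xi_i$. By B(ii), a pivotal index must belong to the set $S_0$ of B(iii). So there are at most $J$ pivotal indices.

Choose disjoint nonrandom sets $S',S''\subset S_i$ with $m$ elements each. For every $j$, the set $S_i\setminus\{j\}$ contains at least one of them. Lemma 4.2 and the monotonicity of $q_i$ give
$$\mathbb E_i\|\xi_i-\xi_i^j\|^2\le C\,\mathbb 1_{\{j\text{ pivotal}\}}\{q_i(S')+q_i(S'')\}.$$
After summing over $j$ and taking expectations, the inner sum in (4.3) is at most $CJa_n$. Taking $C_0\ge C_1$ large enough, we obtain (2.5). □

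PROOF OF THEOREM 2.2. The pairs $(U_i,Z_i)$ are an i.i.d. sample from a fixed parametric model. Under A and C, classical likelihood theory ([23], Chapter 5) gives consistency of $\theta_n^*$ and $\theta_n^*-\theta_0=O_{\mathbb P}(n^{-1/2})$. Moreover, $\partial_\theta\Lambda_n^*(\theta_0)=-I+O_{\mathbb P}(n^{-1/2})$, and the second derivative of $\Lambda_n^*$ is uniformly $O_{\mathbb P}(1)$. Expanding $\Lambda_n^*(\theta_n^*)=0$, we get

$$nI(\theta_n^*-\theta_0)=\sum_{i=1}^n\ell(U_i,Z_i,\theta_0)+O_{\mathbb P}(1).\tag{4.4}$$

Next, $0\le R_i^+\le U_i$ and $U_i-R_i^+\le\Delta_i$. Hence
$$\sup_\theta|\ln f(R_i^+|Z_i,\theta)-\ln f(U_i|Z_i,\theta)|\le2H(U_i)(\Delta_i\wedge1).$$
By Lemma 4.2, the right-hand side has expectation $O(\pi_m)=o(1)$. The normalized criterion defining $\tilde\theta_n$ thus converges uniformly in probability to $\mathbb E\ln f(U|Z,\theta)$. This limit is continuous and has the unique maximizer $\theta_0$. So $\tilde\theta_n$ is consistent.

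Lemma 4.2 also gives

$$\sup_\theta\|\partial_\theta\Lambda_n(\theta)-\partial_\theta\Lambda_n^*(\theta)\|=O_{\mathbb P}(a_n).\tag{4.5}$$

Let $\mathbb B\subset\Theta$ be a closed ball centered at $\theta_0$ on which
$$\|\mathrm{Id}+I^{-1}\mathbb E\,\partial_\theta\ell(U,Z,\theta)\|\le1/4 .$$
By (4.5) and the uniform law of large numbers, the map $\theta\mapsto\theta+I^{-1}\Lambda_n(\theta)$ has Lipschitz constant at most $1/2$ on $\mathbb B$, with probability tending to one. By (2.5), $\Lambda_n(\theta_0)\to0$ in probability, so with probability tending to one the map also sends $\mathbb B$ into itself. On this event $\Lambda_n$ has exactly one zero $\bar\theta_n$ in $\mathbb B$, and

$$\|\bar\theta_n-\theta\|\le2\|I^{-1}\Lambda_n(\theta)\|\qquad\text{for all }\theta\in\mathbb B.\tag{4.6}$$

Taking $\theta=\theta_0$ shows that $\bar\theta_n$ is consistent. Since $\tilde\theta_n$ is consistent too, $\hat\theta_n=\bar\theta_n$ with probability tending to one.

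Finally, $\Lambda_n^*(\theta_n^*)=0$ with probability tending to one. So (2.5) and (4.5) yield
$$\Lambda_n(\theta_n^*)=\Lambda_n(\theta_0)-\Lambda_n^*(\theta_0)+O_{\mathbb P}(a_nn^{-1/2})=O_{\mathbb P}\bigl((Ja_n/n)^{1/2}\bigr).$$
Now (4.6) with $\theta=\theta_n^*$ gives (2.6), and (4.4) then gives (2.7). □

PROOF OF COROLLARY 2.3. The uniform law of large numbers and the consistency of $\hat\theta_n$ show that $I_n\to I$ in probability. For given $g$ and given law of $V$, the likelihood ratio between two values of $\theta$ is that of the sample $(U_i,Z_i)$. Under A this family is locally asymptotically normal with score $\ell$ ([23], Lemma 7.6 and Theorem 7.2). By (2.7) and Le Cam's third lemma, $n^{1/2}(\hat\theta_n-\theta_0)$ tends to $\mathcal N(\tau,I^{-1})$ under $\theta_0+n^{-1/2}\tau$. By contiguity $I_n$ remains consistent, and all assertions follow. □

For the results of Section 3 we need a bound on $\pi_m$. We use the following entropy bounds; see Dudley [10], Sections 8.3 and 8.4. Let $Q\subset\mathbb R^d$, $d\ge2$, be a cube, and let $0<\varepsilon\le1$. There is a family of at most $\exp(C\varepsilon^{1-d})$ Borel sets such that every lower layer in $Q$ is contained in one of them, with excess volume at most $\varepsilon$. The same holds for the convex subsets of $Q$, with $\exp(C\varepsilon^{(1-d)/2})$ sets. In the notation of (1.2), both exponents equal $1-1/\kappa$. For a single convex hull, an argument like the following one appears in Brunel [6].

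LEMMA 4.3. *Assume* D. *Let the support of $Z$ be partitioned into $N\le m$ Borel cells of diameter at most $h$, and put $\varepsilon=(N/m)^\kappa$. Then the estimator* (3.1) *satisfies*
$$\pi_m\le\rho(\varepsilon)+C(\varepsilon+b),\qquad\text{where}\quad\rho(\varepsilon)=\inf_{t>0}\{t\varepsilon+\mathbb P(\varphi(X,Y|Z)>t)\}.$$

PROOF. Let $P$ be the law of $(X,Y,Z)$, and let $Q\subset\mathbb R_+^d$ be a cube containing the support of $(X,Y)$. For the $k$th cell $\mathcal Z_k$, form the hull of those among the first $m$ firms whose $Z$ lies in $\mathcal Z_k$. Let $E_k$ be its intersection with $Q$, and put $E=\bigcup_kE_k\times\mathcal Z_k$.

For DEA each $E_k$ is convex. For FDH it is a lower layer once the input coordinates are reflected. Replacing each $E_k$ by its covering set, we obtain a set $F\supset E$ which belongs to a nonrandom family $\mathcal F$ with
$$\ln|\mathcal F|\le CN\varepsilon^{1-1/\kappa}=Cm\varepsilon .$$
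Each $z$-section of $F\setminus E$ has volume at most $\varepsilon$. Splitting according to whether $\varphi\le t$, we get $P(F\setminus E)\le\rho(\varepsilon)$.

The set $F$ contains all $m$ observations. A union bound therefore gives $\mathbb P(P(F^c)>s)\le|\mathcal F|e^{-ms}$. Integration yields
$$\mathbb EP(F^c)\le(1+\ln|\mathcal F|)/m\le C\varepsilon .$$
Thus firm $m+1$ falls outside $E$ with probability at most $\rho(\varepsilon)+C\varepsilon$.

If it falls in $E$, then $T_{m+1}\le\hat g+b$, where $\hat g=\hat g_{\{1,\dots,m\}}(V_{m+1})$. Since $f$ is bounded, the event $\hat g<T_{m+1}\le\hat g+b$ has probability at most $Cb$. □

PROOF OF THEOREMS 3.1 AND 3.3. Since $Z$ is bounded and $\Theta$ is compact, A holds with $H(u)=Ce^{2u}$. A truncated normal density determines $\mu$ and $\sigma$, so D implies C(i). For $a=(a_\beta,a_\sigma)$, the variable $a^T\ell$ is a polynomial in $\delta$ with quadratic coefficient $a_\sigma/\sigma^3$. If this coefficient is zero, the linear coefficient is $a_\beta^TZ/\sigma^2$. Hence $a^T\ell=0$ almost surely only if $a=0$, which is C(ii).

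Condition B(ii) is clear from (3.1). Condition B(iii) holds with $J=1$ for FDH. For DEA, a finite value of (3.1) is attained at a point dominated by a convex combination of observations. By Carathéodory's theorem we may take $J=d+1$.

Under separability every hull is contained in $\mathcal T$, which gives B(i). In Theorem 3.3 we have $ch^\alpha\le b$ for large $n$. Then (3.3) and free disposability show that $(X_j,e^{-b}Y_j)\in\mathcal T^z$ whenever $\|Z_j-z\|\le h$. The hull of these points lies in $\mathcal T^z$, and its logarithmic radial boundary is (3.1). So B(i) holds here as well.

It remains to check that $a_n\to0$. We always have $\rho(\varepsilon)\to0$ as $\varepsilon\to0$. If $\varphi$ is bounded, then $\rho(\varepsilon)\le C\varepsilon$. If $\mathbb E\varphi^\gamma<\infty$, Markov's inequality gives $\rho(\varepsilon)\le C\varepsilon^{\gamma/(1+\gamma)}$.

For Theorem 3.1, apply Lemma 4.3 with $N=1$ and $b=0$. In case (a), $a_n=C\pi_m\to0$. If $\varphi$ is bounded, then $a_n=O(n^{-\kappa})$, so that (2.6) gives (3.2). In case (b), $\pi_m$ is bounded by a negative power of $n$, while $e^{C_0L}=O((\ln n)^{C_0})$. Also $\mathbb P(g(V)<1-L)\to0$.

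For Theorem 3.3, take $N=O(h^{-r})=O(n^{1/2})$. Then $\pi_m=O(b)$, and $b$ tends to zero faster than any negative power of $\ln n$. In all cases Theorem 2.2 and Corollary 2.3 apply. □

To justify Remark 3.4, let $\pi'$ be the conditional mean of $\hat\pi$ given the first group. Lemma 4.3, with $k$ in place of $m$, shows that $\hat\pi\to0$ in probability. By Chebyshev's inequality, $\pi'\le\hat\pi+k^{-1/3}$ with probability tending to one. Hence $L\to\infty$ and $e^{C_0L}\pi'\to0$ in probability. Given the two groups, $L$ is fixed, and the enlarged hulls satisfy B with $\pi_m\le\pi'$. Theorem 2.2 may thus be applied conditionally, along almost surely convergent subsequences. The $2k=o(n)$ omitted terms do not affect (2.7).

PROOF OF THEOREM 3.2. For $g\in\mathcal G$ we have $0\le g\le\ln2$. With $u=g(x)-\ln y$,
$$\varphi(x,y|z)=f(u|z,\theta_0)e^{u-g(x)}\le C .$$
So $a_n\le Cn^{-\kappa}$ uniformly over $\mathcal G$. Since Theorem 2.2 allows $g$ to vary with $n$, the first assertion follows.

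For the lower bound we use a prior consisting of independent local perturbations, as is customary for boundary functionals [16, 17]. Let $\nu=1$ for FDH and $\nu=2$ for DEA, so that $\kappa=\nu/(p+\nu)$. Divide $[0,1]^p$ into $N$ cubes of side $l=1/\lceil n^{1/(p+\nu)}\rceil$, and put $\varepsilon=c_0l^\nu$. Then
$$N\sim n^{1-\kappa}\qquad\text{and}\qquad nl^p\varepsilon\to c_0 .$$
Let $w\not\equiv0$ be a smooth function with values in $[0,1]$ and compact support in $(0,1)^p$. Let $w_k$ be $w$ rescaled to the $k$th cube. For $\omega\in\{0,1\}^N$, put
$$g_\omega=g_0+\varepsilon\sum_{k=1}^N\omega_kw_k,\qquad e^{g_0(x)}=1+\frac1p\sum_{j=1}^p\Bigl(x_j-\frac{x_j^2}4\Bigr).$$
The function $e^{g_0}$ has values in $[1,7/4]$, partial derivatives at least $1/(2p)$, and Hessian $-\mathrm{Id}/(2p)$. The difference $e^{g_\omega}-e^{g_0}$ is nonnegative, and its derivatives up to order $\nu$ are $O(c_0)$. So all $g_\omega$ belong to $\mathcal G$ if $c_0\le1$ is small enough.

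Let the $\omega_k$ be independent fair coins. From now on, probabilities refer to the joint law of $\omega$ and the data. The likelihood factors over the cubes, so the $\omega_k$ remain independent given the data.

Put $U_i^0=g_0(X_i)-T_i$, and let $\ell_1$ be the intercept coordinate of the score at $\theta_0$. For a cube in which all $U_i^0$ are nonnegative, define
$$\lambda_k=\sum_i\ln\frac{f(U_i^0+\varepsilon w_k(X_i)|Z_i,\theta_0)}{f(U_i^0|Z_i,\theta_0)},\qquad\Gamma_k=\sum_i\{\ell_1(U_i^0+\varepsilon w_k(X_i),Z_i)-\ell_1(U_i^0,Z_i)\},$$
where the sums run over the observations in that cube. Here $\lambda_k$ is the posterior log odds of $\omega_k$. The quantity $\Gamma_k$ is the change in
$$W=\sum_{i=1}^n\ell_1(U_i,Z_i)$$
when $\omega_k$ switches from $0$ to $1$ and the data are held fixed. Call such a cube undecided if $|\lambda_k|\le c_2$ and $\Gamma_k\ge c_1$. This property depends on the data only.

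Given $\omega_k=0$, we have $U_i^0=U_i\ge0$ in the $k$th cube, and the expectation of $|\lambda_k|$ is at most $nl^p\varepsilon\,\mathbb EH(U+1)\le C$. Since $\partial_u\ell_1=e^u/\sigma_0^2$,
$$\Gamma_k\ge\sigma_0^{-2}\varepsilon\sum_iw_k(X_i).$$
The right-hand side has mean tending to $\sigma_0^{-2}c_0\int w$ and variance $O(\varepsilon)$. Let $c_1$ be half this limit, and take $c_2$ large. Then, for large $n$, a cube with $\omega_k=0$ fails to be undecided with probability at most $\zeta/16$.

By Markov's inequality, there are more than $N/8$ such failures with probability at most $\zeta/2$. Also, at least $3N/8$ of the $\omega_k$ vanish, with probability tending to one. Hence there are at least $N/4$ undecided cubes, with probability at least $1-\zeta/2-o(1)$.

On this event, condition on the data and on the $\omega_k$ of all other cubes. Then $W$ is a constant plus the sum of the independent variables $\omega_k\Gamma_k$ over the undecided cubes. Each of these takes two values at distance at least $c_1$, and each value has probability at least $(1+e^{c_2})^{-1}$.

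We now use the Kolmogorov–Rogozin inequality ([15], Chapter 2). It says that a sum of independent variables falls in a given interval with probability at most $C\{\sum_k(1-Q_k)\}^{-1/2}$, where $Q_k$ is the largest probability which the $k$th variable gives to an interval of the same length. Apply this to intervals of length $c_1/2$. For any function $s_n$ of the data and any $c'>0$, we obtain

$$\mathbb P(|W-s_n|\le c'N^{1/2})\le\zeta/2+Cc'+o(1),\tag{4.7}$$

uniformly in $s_n$, with $C$ not depending on $c'$.

Finally, let $s_n$ be the first coordinate of $nI(t_n-\theta_0)$. By (4.4),
$$|W-s_n|\le n\|I\|\,\|t_n-\theta_n^*\|+O_{\mathbb P}(1),$$
where the law of the remainder depends neither on $\omega$ nor on $t_n$. Recall that $N^{1/2}/n\sim n^{-(1+\kappa)/2}$. Choose $c'$ such that $Cc'\le\zeta/2$, and put $c=c'/(2\|I\|)$. Then (4.7) gives
$$\mathbb P\bigl(\|t_n-\theta_n^*\|\le cn^{-(1+\kappa)/2}\bigr)\le\zeta+o(1),$$
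uniformly in $t_n$. The left-hand side is an average over frontiers in $\mathcal G$, and the lower bound follows. □

## REFERENCES

[1] Andersen, P. and Petersen, N. C. (1993). A procedure for ranking efficient units in data envelopment analysis. *Management Sci.* **39** 1261–1264.

[2] Baldin, N. and Reiß, M. (2016). Unbiased estimation of the volume of a convex body. *Stochastic Process. Appl.* **126** 3716–3732.

[3] Banker, R. D. and Natarajan, R. (2008). Evaluating contextual variables affecting productivity using data envelopment analysis. *Oper. Res.* **56** 48–58.

[4] Bonhomme, S. (2012). Functional differencing. *Econometrica* **80** 1337–1385.

[5] Bonhomme, S., Jochmans, K. and Weidner, M. (2026). Orthogonal moments in likelihood models. arXiv:2609.31561.

[6] Brunel, V.-E. (2017). Uniform deviation and moment inequalities for random polytopes with general densities in arbitrary convex bodies. arXiv:1704.01620.

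[7] Daraio, C. and Simar, L. (2005). Introducing environmental variables in nonparametric frontier models: A probabilistic approach. *J. Productivity Anal.* **24** 93–121.

[8] Daraio, C., Simar, L. and Wilson, P. W. (2018). Central limit theorems for conditional efficiency measures and tests of the 'separability' condition in non-parametric, two-stage models of production. *Econom. J.* **21** 170–191.

[9] Drees, H., Neumeyer, N. and Selk, L. (2019). Estimation and hypotheses testing in boundary regression models. *Bernoulli* **25** 424–463.

[10] Dudley, R. M. (2014). *Uniform Central Limit Theorems*, 2nd ed. Cambridge Univ. Press.

[11] Kneip, A., Park, B. U. and Simar, L. (1998). A note on the convergence of nonparametric DEA estimators for production efficiency scores. *Econometric Theory* **14** 783–793.

[12] Kneip, A., Simar, L. and Wilson, P. W. (2015). When bias kills the variance: Central limit theorems for DEA and FDH efficiency scores. *Econometric Theory* **31** 394–422.

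[13] Mackey, L., Syrgkanis, V. and Zadik, I. (2018). Orthogonal machine learning: Power and limitations. In *Proc. 35th International Conference on Machine Learning*.

[14] Park, B. U., Simar, L. and Weiner, C. (2000). The FDH estimator for productivity efficiency scores: Asymptotic properties. *Econometric Theory* **16** 855–877.

[15] Petrov, V. V. (1995). *Limit Theorems of Probability Theory*. Oxford Univ. Press.

[16] Reiß, M. and Selk, L. (2017). Efficient estimation of functionals in nonparametric boundary models. *Bernoulli* **23** 1022–1055.

[17] Reiß, M. and Wahl, M. (2019). Functional estimation and hypothesis testing in nonparametric boundary models. *Bernoulli* **25** 2597–2619.

[18] Rogers, W. H. and Wagner, T. J. (1978). A finite sample distribution-free performance bound for local discrimination rules. *Ann. Statist.* **6** 506–514.

[19] Simar, L. and Wilson, P. W. (2007). Estimation and inference in two-stage, semi-parametric models of production processes. *J. Econometrics* **136** 31–64.

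[20] Simar, L. and Wilson, P. W. (2026). Nonparametric models of production: Efficiency estimation and statistical inference. LIDAM Discussion Paper ISBA 2026/02, UCLouvain.

[21] Simar, L., Zelenyuk, V. and Zhao, S. (2023). Further improvements of finite sample approximation of central limit theorems for envelopment estimators. *J. Productivity Anal.* **59** 189–194.

[22] Stute, W. and Zhu, L.-X. (2005). Nonparametric checks for single-index models. *Ann. Statist.* **33** 1048–1083.

[23] van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.
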